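\documentclass[11pt, oneside]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\usepackage{geometry}
\newcommand{\sect}[1]{\section{#1}\setcounter{equation}{0}}
\newcommand{\subsect}[1]{\subsection{#1}}
\numberwithin{equation}{section}
\newcommand{\Di}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{E}[Th]{Example}

\begin{document}

\title[Projective Freeness of $H^\infty$ under Deletion of Disks]{The Sharp Condition for Projective Freeness of Algebras of Bounded Holomorphic Functions under Deletion of Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U$ be obtained from a plane domain $V$ by deleting closed disks $\Delta_n$ that lie in disjoint concentric disks $D_n\subset V$, and let $\varepsilon_n$ be the ratio of the radii of $\Delta_n$ and $D_n$. We prove that if $\sum\varepsilon_n^2<\infty$, then each of the following passes separately from $H^\infty(V)$ to $H^\infty(U)$: the corona theorem, an upper bound for the covering dimension of the maximal ideal space, the vanishing of its second \v{C}ech cohomology group, and projective freeness. The earlier theorems of Behrens and Brudnyi require $\sum\varepsilon_n<\infty$. The new condition is sharp: every sequence with $\sum\varepsilon_n^2=\infty$ occurs, with $V$ the unit disk, for a domain $U$ lacking the last two properties.
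\end{abstract}

\maketitle

\sect{Formulation of the Main Results}

\subsect{} Let $W$ be a domain in the Riemann sphere $\Ch$ on which the Banach algebra $H^\infty(W)$ of bounded holomorphic functions contains a nonconstant function. We write $\M(W)$ for the maximal ideal space of this algebra with the Gelfand topology. Point evaluations embed $W$ in $\M(W)$, and the {\em corona theorem} for $W$ is the assertion that the image is dense. The algebra is {\em projective free} if all finitely generated projective modules over it are free. This forces the \v{C}ech cohomology group $H^2(\M(W),\Z)$ to vanish.

For the unit disk $\Di$ the corona theorem is due to Carleson \cite{C}, and Su\'arez \cite{S} showed that $\M(\Di)$ has covering dimension $2$ and trivial second cohomology. Brudnyi and Sasane \cite{BS1} proved projective freeness for a class of Riemann surfaces containing the finitely connected domains; see \cite[Sect.\,6.4]{BS2} for a survey.

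Infinitely connected examples come from the following construction. Let $V\subset\Co$ be a domain with $H^\infty(V)\ne\Co$. Take pairwise disjoint closed disks $D_n\subset V$ with centers $\alpha_n$ and radii $R_n$, the centers having no accumulation point in $V$. Take concentric closed disks $\Delta_n$ of radii $r_n<R_n$, and set
\begin{equation}\label{U}
U:=V\setminus\bigcup_n\Delta_n,\qquad \varepsilon_n:=r_n/R_n .
\end{equation}
The sequence $\{\Delta_n\}$ is called {\em hyperbolically rare} if the $D_n$ can be chosen with $\sum\varepsilon_n<\infty$. Behrens \cite[Thm.\,6.1]{Be} showed that the corona theorem then passes from $V$ to $U$. Under the same condition Brudnyi \cite[Thm.\,1.1]{Br} proved that if
\begin{equation}\label{three}
V\ \text{is dense in}\ \M(V),\qquad \dim\M(V)=2,\qquad H^2(\M(V),\Z)=0,
\end{equation}
then $U$ has these three properties too, so that $H^\infty(U)$ is projective free.

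\subsect{} We determine exactly which sequences $\{\varepsilon_n\}$ can be allowed in Brudnyi's theorem. We also show that none of the hypotheses \eqref{three} is needed to transfer another one.

\begin{Th}\label{main}
Let $U$ be given by \eqref{U} with
\begin{equation}\label{l2}
\sum_n\varepsilon_n^2<\infty .
\end{equation}
Then the following statements hold.
\begin{itemize}
\item[(a)] If $V$ is dense in $\M(V)$, then $U$ is dense in $\M(U)$.\smallskip
\item[(b)] $\dim\M(U)\le\dim\M(V)$.\smallskip
\item[(c)] If $H^2(\M(V),\Z)=0$, then $H^2(\M(U),\Z)=0$.\smallskip
\item[(d)] If $H^\infty(V)$ is projective free, then so is $H^\infty(U)$.
\end{itemize}
\end{Th}

\begin{Cor}\label{cor}
Suppose that \eqref{three} and \eqref{l2} hold. Then $U$ satisfies \eqref{three} and $H^\infty(U)$ is projective free. Moreover, if the maximum of the moduli of the $k$-minors of a $k\times n$ matrix over $H^\infty(U)$, $k<n$, is bounded away from zero, then the matrix can be completed to an element of $SL_n(H^\infty(U))$.
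\end{Cor}

No weaker condition on the ratios suffices.

\begin{Th}\label{sharp}
Let $\varepsilon_n\in(0,1)$ and $\sum\varepsilon_n^2=\infty$. There is a domain \eqref{U} with $V=\Di$ and with these ratios such that $H^2(\M(U),\Z)\ne0$. In particular, $H^\infty(U)$ is not projective free.
\end{Th}

Thus the conclusion of \cite[Thm.\,1.1]{Br} holds for all configurations with prescribed ratios if and only if the ratios are square summable. The same is true of parts (c) and (d) of Theorem \ref{main}. We do not claim that \eqref{l2} is necessary for (a) or (b) alone.

\begin{E}
{\rm Let $V=\Di\setminus\{0\}$, $|\alpha_n|=2^{-n}$ with arbitrary arguments, $R_n=2^{-n-2}$ and $r_n=R_n/(n+1)$. Corollary \ref{cor} applies. The sequence is not hyperbolically rare, since any disk in $V$ centered at $\alpha_n$ has radius at most $2^{-n}$.}
\end{E}

The proofs in \cite{Be}, \cite{Br} rest on the uniform convergence, away from the $D_n$, of the series of principal parts of a function in $H^\infty(U)$. Under \eqref{l2} this series may be unbounded. We show that its growth is confined to a nested family of annuli. Where such an annulus contains enough analytic capacity of $\Ch\setminus V$, the growth is cancelled by a function in $H^\infty(V)$. Along the other annuli we cut $\M(U)$, using Tolsa's theorems on analytic capacity, into pieces that can be compared with $\M(V)$.

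Section 2 adapts the methods of \cite{Be}, \cite{Br}. Sections 3 and 4 construct the cuts and the annuli, and Sections 5 and 6 prove the results above.

\sect{Structure of $\M(U)$}

We write $B(z,\rho)$ and $\bar B(z,\rho)$ for open and closed disks, $|\cdot|$ for the maximum norm on $\Co^m$, and $C$ for constants that may change from line to line. Powers of vectors are taken coordinatewise. Functions are identified with their Gelfand transforms. A statement holds {\em near $\partial V$} if it holds off a compact subset of $V$.

\subsect{Known Results}
\begin{itemize}
\item[(1)] The identity map of $W$ extends to a continuous map $Z:\M(W)\to\overline W$ with $Z^{-1}(W)=W$ and $|f(\xi)|\le\limsup_{z\to Z(\xi)}|f(z)|$. If $W'\subset W$, the natural map $\M(W')\to\M(W)$ commutes with $Z$. It is a homeomorphism over every open set in which $W'$ and $W$ coincide. See Gamelin \cite{G}.\smallskip
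\item[(2)] A compact space has dimension $\le d$ iff every map of a closed subset into the sphere $\mathbb S^d$ extends to the whole space. It has dimension $\le d$ if some closed subset and all compact sets disjoint from that subset do. See \cite{N}.\smallskip
\item[(3)] Complex line bundles on a compact space are classified by $H^2(\cdot\,,\Z)$. If the space has dimension $\le2$ and trivial $H^2$, then the same holds for its closed subsets, and all complex vector bundles of constant rank on it are trivial; cf. \cite[Cor.\,1.4]{BS1}.\smallskip
\item[(4)] Every complex vector bundle on $\M(W)$ is isomorphic to the range of an idempotent matrix over $H^\infty(W)$. The algebra is projective free iff all these bundles are trivial. This is the Novodvorskii--Taylor theorem \cite[Sect.\,7.5]{Ta}.\smallskip
\item[(5)] The maximal ideal spaces $\M(\Di)$ and $\M(\Di\times\N)$ contain $\Di$ and $\Di\times\N$, respectively, as dense subsets, and have dimension $2$ and trivial $H^2$; see \cite{C}, \cite{S}, \cite[Thm.\,4.2]{Be}, \cite[Thm.\,2.1]{Br}. The algebra $H^\infty$ on the complement of finitely many disjoint closed disks is projective free \cite[Thm.\,1.5]{BS1}.
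\end{itemize}

\subsect{Reductions} Fix $d\ge2$ and $r\ge1$, and consider three properties of a closed set $Y\subset\M(W)$:
\begin{itemize}
\item[(C)] $Y$ lies in the closure of $W$;
\item[(D)] $\dim Y\le d$;
\item[(B)] every rank $r$ bundle on $\M(W)$ is trivial on $Y$.
\end{itemize}
By (3) and (4), it is enough to show that each of them passes from $\M(V)$ to $\M(U)$. Put
\[
X_V:=\M(V)\setminus V,\qquad X:=Z^{-1}(\partial V)\subset\M(U),\qquad V_N:=V\setminus\bigcup_{n\le N}\Delta_n .
\]
By (1), $X_V$ is also the part of $\M(V_N)$ lying over $\partial V$.

\begin{Lm}\label{finite}
Every rank $r$ bundle on $X_V$ extends to $\M(V)$. Each of {\rm (C), (D), (B)} passes from $X$ to $\M(U)$. Consequently, each passes from $\M(V)$ to $\M(V_N)$.
\end{Lm}
\begin{proof}
A bundle on $X_V$ extends to a neighbourhood, and so to the complement of a smoothly bounded domain $V'\Subset V$. It is trivial on the curves $\partial V'$, and hence extends over $V'$.

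By (1), $\M(U)\setminus X$ is locally homeomorphic to open subsets of $\M(\Di)$, with $U$ corresponding to $\Di$. So (2) and (5) give the second claim for (C) and (D).

A bundle trivial on $X$ is trivial on $Z^{-1}(O)$ for some open $O\supset\Ch\setminus V$. Take a closed neighbourhood $K\subset O$ of $\Ch\setminus V$ and $N\ge1$ with $\Delta_n\subset K$ for $n>N$. Off $K$, the domain $U$ coincides with $W=\Ch\setminus\bigcup_{n\le N}\Delta_n$. Gluing the given bundle over $\Ch\setminus K$ to the trivial bundle over $O$, we see that it is pulled back from $\M(W)$. It is therefore trivial by (5).
\end{proof}

We may now assume that the sequence of disks is infinite, and we may replace $V$ by any $V_N$. Apply a M\"obius map sending a point of $\mathring D_1\setminus\Delta_1$ to $\infty$. By the Koebe estimates, for large $n$ the image of $D_n$ contains a disk concentric with the image of $\Delta_n$, with ratio at most $C\varepsilon_n$. Shrink the outer disks by factors $\kappa_n\to\infty$, so slowly that \eqref{l2} persists, and absorb finitely many disks in $V$. We arrive at the following situation, assumed until the end of Section 5:
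\begin{equation}\label{norm}
\begin{gathered}
\infty\in V,\qquad \bigcup D_n\ \text{is bounded},\qquad \varepsilon_n\le\tfrac14,\qquad \sum\varepsilon_n^2\le1,\\
\text{the concentric disks $\kappa_nD_n\subset V$ are disjoint, where } 2\le\kappa_n\to\infty .
\end{gathered}
\end{equation}
Then $\sum R_n^2<\infty$, and so $\sum r_n<\infty$. Put
\[
U_0:=V\setminus\bigcup_n\mathring D_n,\qquad \zeta_n(z):=\frac{r_n}{z-\alpha_n},\qquad \mu_N:=\sum_{n>N}\varepsilon_n^2 .
\]
The set $U_0$ is connected, and $|\zeta_n|\le\varepsilon_n$ off $\mathring D_n$. For $f\in H^\infty(U)$ let $f_n$ be the principal part of its Laurent series in $D_n\setminus\Delta_n$. Cauchy's formula and the Schwarz lemma give
\begin{equation}\label{pp}
|f_n|\le3\|f\|\,|\zeta_n|,\qquad f_n=a_n(f)\zeta_n+O(\|f\|\,|\zeta_n|^2),\qquad a_n(f):=\frac1{2\pi i r_n}\oint_{\partial D_n} f\,dz .
\end{equation}
Note that $|a_n(f)|\le\sup_{D_n\setminus\Delta_n}|f|$.

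For $b=(b_n)\in H^\infty(\Di\times\N)$ put $\Lambda_Nb:=\sum_{n>N}\zeta_n^2\,b_n(\zeta_n)\in H^\infty(U)$. By (1), these functions converge uniformly on $X$ as $N\to\infty$. Denote the limit by $\Lambda b$, and set
\[
q:=\Lambda1,\qquad X_0:=\{\xi\in X: q(\xi)=0\}.
\]
Since $\|\Lambda_Nb\cdot\Lambda_Nb'-\Lambda_N1\cdot\Lambda_N(bb')\|=O(\mu_N)$, we have
\begin{equation}\label{mult}
\Lambda b\cdot\Lambda b'=q\,\Lambda(bb').
\end{equation}
In particular, every $\Lambda b$ vanishes on $X_0$.

\begin{Lm}\label{disks}
Each of {\rm (C), (D), (B)} passes from $X_0$ to $X$.
\end{Lm}
\begin{proof}
By \eqref{mult}, $\iota(\xi)(b):=\Lambda b(\xi)/q(\xi)$ defines a continuous map $\iota:X\setminus X_0\to\M(\Di\times\N)$. The character $\iota(\xi)$ annihilates finitely supported sequences $b$. If $w$ is the coordinate in $\Di$, then $\Lambda(w^2)=q^2$, and so $w(\iota(\xi))^2=q(\xi)$.

Given $f\in H^\infty(U)$, define $b$ by $b_n(\zeta_n)=f_n+(f-f_n)(\alpha_n)$. On $D_n\setminus\Delta_n$,
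\begin{equation}\label{fb}
|f-b_n(\zeta_n)|\le C\|f\|\,\varepsilon_n/|\zeta_n| .
\end{equation}
Hence $fq=\Lambda b$, that is, $f(\xi)=b(\iota(\xi))$. So $\iota$ is injective, and (2), (5) settle (D). By (5), $\iota(\xi)$ is a limit of points $(w,n)$ with $n\to\infty$ and $|w|$ bounded below. By \eqref{fb} the points $\alpha_n+r_n/w\in U$ then converge to $\xi$. This settles (C).

The set $S_0=\{w=0\}\subset\M(\Di\times\N)$ is $\beta\N$, so $H^1(S_0,\Z)=0$. As $w^2\circ\iota=q$, the set $S=S_0\cup\iota(X\setminus X_0)$ is compact and $X/X_0\cong S/S_0$. This quotient has dimension $\le2$. It has trivial $H^2$ by (3), (5) and the exact sequence of the pair $(S,S_0)$. A bundle trivial on $X_0$ is pulled back from $X/X_0$, and so is trivial on $X$.
\end{proof}

\begin{Lm}\label{cluster}
If $\xi\in X_0$ and $g\in H^\infty(U)$, then $|g(\xi)|\le c:=\limsup_{U_0\ni z\to Z(\xi)}|g(z)|$.
\end{Lm}
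\begin{proof}
Fix $K>1$ and $k\in\N$. As $\alpha_n\to Z(\xi)$, the maximum principle gives $|g-g_n|\le c+o(1)$ on $D_n$. Integration over $|z-\alpha_n|=Kr_n$ yields $|a_n(g^k)|\le K(c+3\|g\|/K)^k+o(1)$. Choose $b$ so that $g^k-\Lambda_Nb$ has principal parts $a_n(g^k)\zeta_n$ for $n>N$. By the maximum principle in the $D_n$ and (1),
\[
|g(\xi)^k-\Lambda_Nb(\xi)|\le(1+K)(c+3\|g\|/K)^k+\mu_N\|b\| .
\]
Let $N\to\infty$, take $k$-th roots, and let $k\to\infty$ and then $K\to\infty$.
\end{proof}

\sect{Auxiliary Results}

\subsect{Gluing} Let $\varphi$ be Lipschitz with compact support, and let $f\in H^\infty(W)$ be extended by zero. Vitushkin's operator \cite{V} is
\[
T_\varphi f(z):=\varphi(z)f(z)-\frac1\pi\int\frac{f(w)\,\bar\partial\varphi(w)}{z-w}\,dA(w).
\]
The function $T_\varphi f$ is holomorphic in $W$ and off the support of $\varphi$, and it vanishes at $\infty$. The next lemma is in the spirit of \cite{G}.

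\begin{Lm}\label{glue}
Let compact sets $E_k$ shrink to a point $z_0\in\Co\setminus W$, with $z_0\notin E_k$. Let $h_k\in H^\infty(W)^m$, $\|h_k\|\le1$, and $0<\theta<1$. There is $h\in H^\infty(W)^m$, of norm at most an absolute constant, such that $|h-h_k|\le3\theta$ on $E_k\cap W$ for infinitely many $k$.
\end{Lm}
\begin{proof}
Choose $0<s_k<s_k'\to0$ with $E_k\subset\{s_k\ll|z-z_0|\ll s_k'\}$, both ratios tending to infinity. Let $\chi$ be a smooth cutoff equal to $1$ on $B(0,1)$ and supported in $B(0,2)$. Put $\varphi_k=\chi((z-z_0)/s_k')-\chi((z-z_0)/s_k)$ and $g_k=T_{\varphi_k}h_k$. The $g_k$ are uniformly bounded, each is holomorphic near $z_0$, and they tend to zero uniformly off every neighbourhood of $z_0$. On $E_k$, the function $h_k-g_k$ is a bounded constant plus $o(1)$.

Pass to a subsequence, numbered from $0$, and choose vectors $c,c'$ and radii $\infty=\rho_0>\rho_1>\dots\to0$ so that:
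\begin{itemize}
\item $E_k\subset\{\rho_{k+1}\le|z-z_0|<\rho_k\}$, and $|g_k+c-h_k|\le\theta$ on $E_k\cap W$;
\item $|g_k|\le2^{-k}\theta$ for $|z-z_0|\ge\rho_k$, and $|g_k-c'|\le2^{-k}\theta$ for $|z-z_0|<\rho_{k+1}$.
\end{itemize}
On the $k$-th annulus, $h:=c+\sum_l(-1)^lg_l$ is within $2\theta$ of $c+g_k$ if $k$ is even, and of $c+c'-g_k$ if $k$ is odd.
\end{proof}

\subsect{Cutting} Let $\gamma$ denote analytic capacity, extended from compact sets by inner approximation. It is outer regular on compact sets and is at most a constant times the one-dimensional Hausdorff content. A continuum of diameter $t$ has capacity at least $t/4$. See \cite{Ga}. For a compactly supported complex measure $\nu$ put
\[
\mathcal C\nu(z)=\int\frac{d\nu(w)}{w-z},\quad \mathcal C_*\nu(z)=\sup_{t>0}\Big|\int_{|w-z|>t}\frac{d\nu(w)}{w-z}\Big|,\quad \mathcal M\nu(z)=\sup_{t>0}\frac{|\nu|(B(z,t))}t .
\]
We use two theorems of Tolsa, see \cite{T1} and \cite[Prop.\,4.16, Ch.\,6]{T2}. For Borel sets $S_k$ and $t>0$,
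\begin{equation}\label{tolsa}
\gamma\Big(\bigcup_k S_k\Big)\le C\sum_k\gamma(S_k),\qquad \gamma(\{\mathcal C_*\nu>t\})\le C\|\nu\|/t .
\end{equation}

\begin{Lm}\label{area}
If $H=\{|\mathcal C\nu|>1\}$ and $0<\theta<1$, then
\[
\gamma\Big(\Big\{z:\int_H\frac{dA(w)}{|z-w|^2}>\theta\Big\}\Big)\le C\|\nu\|/\theta .
\]
\end{Lm}
\begin{proof}
Let $c$ be a small absolute constant. By \eqref{tolsa} and the Vitali covering lemma, the bounded open set $O=\{\mathcal C_*\nu>c\}\cup\{\mathcal M\nu>c\}$ has capacity at most $C\|\nu\|$. It contains almost all of $H$. Take Whitney squares $Q$ for $O$, with centers $z_Q$, such that the $3Q$ have bounded overlap. Put $a_Q=|\nu|(3Q)$.

Comparison with a nearest point outside $O$ gives $|\mathcal C(\one_{\Co\setminus3Q}\nu)|\le Cc\le\frac12$ on $Q$. The elementary inequality
\begin{equation}\label{sqrt}
\int_S\frac{dA(w)}{|z-w|}\le C\,{\rm area}(S)^{1/2}
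\end{equation}
then shows that ${\rm area}(H\cap Q)\le Ca_Q^2$. So for $z\notin O$ the integral in the lemma is at most $C\sum a_Q^2|z-z_Q|^{-2}$.

Let $\sigma$ be a positive measure with $\sigma(B(z,t))\le t$ for all $z,t$. Then $\sigma(B(z_Q,a_Q))\le a_Q$, and the $\sigma$-integral of $a_Q^2|z-z_Q|^{-2}$ off this disk is at most $2a_Q$. Thus the set where the sum exceeds $\theta/C$ has $\sigma$-measure at most $C\|\nu\|/\theta$. By Frostman's lemma its content has the same bound. Now apply \eqref{tolsa}.
\end{proof}

\begin{Prop}\label{cut}
Given $m$ and $C_1$, there are $L_0$ and $C$ with the following property. Let $L\ge L_0$, let $W\ni\infty$ be a domain and $O\subset\Co$ an open set. Suppose that both $O$ and $K:=\{1/L\le|z|\le L\}\setminus W$ have capacity at most $C_1/L$. Let $F\in H^\infty(W)^m$, $\|F\|\le1$. Then there are $G\in H^\infty(W)^m$ and a domain $\Omega$ such that $\bar B(0,3)\subset\Omega\Subset B(0,4)$, $\partial\Omega\subset W\setminus O$, and for every $z'\in\partial\Omega$
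\[
|G-\one_\Omega\,(F-F(z'))^3|\le CL^{-1/12}\min(1,1/|z|)\quad\text{on }W .
\]
\end{Prop}
\begin{proof}
Put $\theta=L^{-1/3}$ and $\beta=L^{-1/6}$. Let $\varphi$ be supported in $\{1/L\le|z|\le L\}$ and equal to $1$ on $\{2/L\le|z|\le L/2\}$, with $|\nabla\varphi|\le C/|z|$. Then $f=T_\varphi F$ is holomorphic off $K$, is bounded by $C$, and vanishes at $\infty$. For some constant vector $c$ with $|c|\le C$,
\begin{equation}\label{Ff}
F-c=f+O(1/L)\quad\text{on }W\cap\{1\le|z|\le5\}.
\end{equation}

{\em Step 1: the domain $\Omega$.} Cover $K$ by a finite union $K_1$ of open disks with $\gamma(\overline K_1)\le2C_1/L$. We use the classical duality for analytic capacity, cf. \cite{Ga}. By the Hahn--Banach theorem there is a measure $\nu$ on $\partial K_1$, $\|\nu\|\le2C_1/L$, such that $\int g\,d\nu=\lim_{w\to\infty}wg(w)$ for all $g$ holomorphic near $\Ch\setminus K_1$ and vanishing at $\infty$. Taking $g=1/(w-z)$ and $g=(f(w)-f(z))/(w-z)$, we get
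\[
\mathcal C\nu=1\ \text{ on }K_1,\qquad \mathcal C(f\nu)=(\mathcal C\nu-1)f\ \text{ off }\overline K_1 .
\]
So, up to a null set, the bounded open set $H=K_1\cup\{z\notin K:|f(z)|>\theta\}$ lies in $\{|\mathcal C\nu|>\frac13\}\cup\{|\mathcal C(f\nu)|>\frac\theta2\}$. Define
\[
u_t(z)=\int_H\frac{dA(w)}{(t+|z-w|)^2}\quad(t\ge0),\qquad v_t(z)=\int_H\frac{t\,dA(w)}{(t+|z-w|)^3}\quad (t>0).
\]
Note that $u_0=\infty$ on $H$. By Lemma \ref{area} and \eqref{tolsa}, the open set $O'=O\cup\{u_0>\theta\}$ has capacity at most $C/(L\theta^2)=C\theta$. For large $L$ its components therefore have diameter less than $\frac12$. Let $\Omega$ be the component of $B(0,3.1)\cup O'$ containing $0$. Then $\Omega\Subset B(0,4)$, and $\partial\Omega$ misses $O'\supset H$. In particular, $\partial\Omega\subset W\setminus O$, and $F=c+O(\theta)$ on $\partial\Omega$.

{\em Step 2: a partition of unity.} We have $u_t-u_{2t}\asymp v_t\le u_t$ and $t|\nabla u_t|\le2v_t$, and
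\begin{equation}\label{harn}
u_t(z)\le(1+|z-z'|/t)^2u_t(z').
\end{equation}
The same inequality holds for $v_t$ with exponent $3$. Let $\psi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $t\in2^{\Z}$ put $\psi_t=\psi(u_t/\beta)-\psi(u_{2t}/\beta)\ge0$. Then $\sum_t\psi_t\le1$, with equality on $H$, and $\psi_t+t|\nabla\psi_t|\le Cv_t/\beta$. If $\psi_t(z)\ne0$, then $\beta<u_t(z)<8\beta$. As $u_t\le\theta$ on $\partial\Omega$, \eqref{harn} gives ${\rm dist}(z,\partial\Omega)\ge100t$ for such $z$, when $L$ is large.

For the dyadic squares $Q$ of side $t$ take a smooth partition of unity $\varphi_Q$ with supports in $2Q$. Take also cutoffs $\varphi_Q'$ equal to $1$ on $2Q$ and supported in $3Q$, all gradients being $O(1/t)$. Call $Q$ {\em active} if $\chi_Q:=\one_\Omega\psi_t\varphi_Q\not\equiv0$. For active $Q$ we have $3Q\subset\Omega$ and $u_t(z_Q)\le50\beta$. Consequently
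\[
w_Q:=v_t(z_Q)/\beta\le50,\qquad \chi_Q+t|\nabla\chi_Q|\le Cw_Q,\qquad {\rm area}(H\cap3Q)\le C\beta t^2 .
\]
Put $p_Q(z)=t/(t+|z-z_Q|)$. We claim that
\begin{equation}\label{overlap}
\sum_{Q\ \rm active}w_Q\,p_Q(z)^3\le C\quad\text{for all }z.
\end{equation}
For fixed $t$ we have $\sum_Qp_Q(z)^3p_Q(w)^3\le Ct^3/(t+|z-w|)^3$, so the squares of side $t$ contribute at most $Cv_t(z)/\beta$. The sum of these bounds over the $t$ with $u_t(z)\le200\beta$ is at most $C$, by telescoping. Let $t_0$ be the largest remaining $t$, if there is one. An active square of side $t\le t_0$ has $u_{t_0}(z_Q)\le50\beta$, and so $|z-z_Q|>t_0$ by \eqref{harn}. The squares of this side thus contribute at most $Ct/t_0$. This proves \eqref{overlap}.

{\em Step 3: the function $G$.} Since $|f|\le\theta$ off $H$, \eqref{sqrt} gives for active $Q$
\[
T_{\chi_Q}f=\chi_Qf+O(\beta^{1/2}w_Qp_Q),\qquad T_{\varphi'_Q}f=\varphi_Q'f+O(\beta^{1/2}p_Q).
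\]
Multiplying coordinatewise and using \eqref{overlap}, we obtain
\[
G_0:=\sum_{Q\ \rm active}T_{\chi_Q}f\cdot(T_{\varphi_Q'}f)^2=\sum_Q\chi_Qf^3+O(\beta^{1/2})=\one_\Omega f^3+O(\beta^{1/2}).
\]
The series converges pointwise and boundedly, so $G_0$ is holomorphic in $W$ and off $\overline\Omega$. Let $\chi$ be smooth, equal to $1$ on $B(0,2)$ and supported in $B(0,3)$. Put $G=G_0+T_\chi((F-c)^3-f^3)$. By \eqref{Ff}, $G=\one_\Omega(F-c)^3+O(\beta^{1/2})$. In $\{|z|>4\}$ the function $G$ is holomorphic, is $O(\beta^{1/2})$ and vanishes at $\infty$, so the Schwarz lemma gives the decay. Replacing $c$ by $F(z')$ costs $O(\theta)$ on $\Omega$.
\end{proof}

\sect{Distribution of the Deleted Disks}

\subsect{Rings} Constants in this subsection are absolute. Put $d_n(z)=R_n+|z-\alpha_n|$. Thus $D_n\subset\bar B(z,\rho)$ iff $d_n(z)\le\rho$, and $|\zeta_n|\le2r_n/d_n$ on $U_0$. The {\em mass} of a set $\Gamma$ of indices is $\sum_\Gamma\varepsilon_n^2$. The mass of a closed disk is the mass of the set of $n$ for which it contains $D_n$. The Cauchy--Schwarz inequality and a comparison of areas give
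\begin{equation}\label{CS}
\sum_{n\in\Gamma}r_n\le\rho\,{\rm mass}(\Gamma)^{1/2}\quad\text{if }d_n(z)\le\rho\text{ for all }n\in\Gamma .
\end{equation}
Since the $2D_n$ are disjoint,
\begin{equation}\label{five}
d_n(z)\le5\rho\quad\text{if $\bar B(z,\rho)$ has positive mass and meets $D_n$}.
\end{equation}

Let $M_l=(2/3)^l$. A {\em level} is an integer $l$ with $M_{l-1}<\min(10^{-3},\sum\varepsilon_n^2)$. Let $\rho_l(z)$ be the least radius of a closed disk about $z$ of mass at least $M_l$. The function $\rho_l$ is $1$-Lipschitz and has positive infimum. Call $z$ {\em $l$-concentrated} if $\rho_l(z)\le M_l^2\rho_{l-1}(z)$. Such points lie in a bounded set independent of $l$.

We select {\em centers of level $l$} one at a time. The candidates are the $l$-concentrated points $x$ whose disk $\bar B(x,\rho_l(x))$ misses the corresponding disks of the centers already selected. We take a candidate with $\rho_l(x)$ less than twice the infimum over all candidates. The process stops after at most $1/M_l$ steps. Every $l$-concentrated $z$ then has a center $x$ with
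\begin{equation}\label{near}
\rho_l(x)\le2\rho_l(z),\qquad |x-z|\le3\rho_l(z).
\end{equation}
Centers of different levels are regarded as different. Put $T_x=\rho_{l-1}(x)$, and call $\bar B(x,10M_l^2T_x)$ the {\em core} of $x$. As $2M_l>M_{l-1}$, distinct centers $x,x'$ of level $l$ satisfy $T_x\le2|x-x'|$. So the disks $B(x,T_x/4)$ of one level are disjoint.

Suppose that $\rho\ge\rho_l(z)$ and that the core of a center $x'$ of level $l'>l$ meets $\bar B(z,\rho)$. Then $T_{x'}\le\rho_l(x')\le2\rho+10M_{l'}^2T_{x'}$. Hence
\begin{equation}\label{cores}
T_{x'}\le3\rho,\quad\text{and the radii of all such cores add up to at most }60M_l\rho .
\end{equation}

A {\em ring of level $l$} is a pair $j=(x_j,s_j)=(x,s)$, where $x$ is a center of level $l$, $s\in2^{\Z}$, and $16\rho_l(x)\le s\le M_l^2T_x$. Its {\em group} is
\[
\Gamma_j:=\{n: s\le d_n(x)<2s,\ D_n\text{ meets no core of level}>l\}.
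\]
The groups are pairwise disjoint. If $n\in\Gamma_j$, then $2D_n$ misses some $D_k\subset\bar B(x,s/16)$, so $|\alpha_n-x|+s/16\ge2R_n$. It follows that
\begin{equation}\label{ann}
D_n\subset\{s/4<|z-x|<2s\},\qquad n\in\Gamma_j .
\end{equation}

By \eqref{cores} there is an open disk $I_j$ about $x$, of radius in $(2s,3s)$, whose boundary misses all cores of higher level. Put $I_j^*=\bar B(x,4s)$. Any two of the disks $I_j$ are disjoint or nested. If $I_k\subsetneq I_j$, then $I_k^*\subset I_j$ and the level of $k$ is at least that of $j$. Each level has finitely many rings, $s_j\to0$, and each $I_j$ contains some $D_n$. So a compact subset of $V$ meets only finitely many $I_j$.

\begin{Lm}\label{key}
For every $z$ and $l$, the sum of $r_n/d_n(z)$ over the $n$ that satisfy $d_n(z)<\rho_l(z)$ and lie in no group of level $>l$ is at most $CM_l^{1/3}$. For each level $i$, the series $\sum r_n/d_n$ over the $n$ lying in no group of level $>i$ converges uniformly on $\Co$.
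\end{Lm}
\begin{proof}
Fix $k>l$ and consider those of our indices with $\rho_k(z)\le d_n(z)<\rho_{k-1}(z)$. They have mass at most $M_{k-1}$. The ones violating
\[
100\rho_k(z)\le d_n(z)\le M_k^2\rho_{k-1}(z)/4
\]
occupy $O(k)$ dyadic ranges of $d_n(z)$. By \eqref{CS} they contribute at most $CkM_k^{1/2}$.

If $n$ satisfies these inequalities, then $z$ is $k$-concentrated. For the center $x$ in \eqref{near} we get $32\rho_k(x)\le d_n(x)\le M_k^2T_x$. As $n$ is in no group of level $k$, the disk $D_n$ must meet the core of a center $x'$ of some level $k'>k$. By \eqref{cores}, $d_n(z)\ge T_{x'}/3$. By \eqref{CS} and \eqref{five}, the disks meeting this core have $\sum r_n\le CM_{k'}^2T_{x'}$. So $x'$ accounts for at most $CM_{k'}^2$, and all such centers together for at most $CM_k$. Summing over $k>l$ proves the first claim.

The second claim follows by taking $l\ge i$ large, because $\inf\rho_l>0$ and $\sum r_n<\infty$.
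\end{proof}

Put $p_j(z)=\min(|z-x_j|/s_j,\ s_j/|z-x_j|)$. The sum of $p_j$ over the rings with a given center $x$ of level $l$ is at most $4$, and at most $8M_l^2$ off $B(x,T_x/4)$. This gives the first of the bounds
\begin{equation}\label{sump}
\sum_{j\text{ of level }l}p_j\le C,\qquad \sum_{j\in\mathcal A}\min(1,s_j/|z-x_j|)\le C .
\end{equation}
The second holds, for the same reason, for any family $\mathcal A$ of rings of level $l$ with distinct centers.

\begin{Lm}\label{step}
Let $j$ have level $l$, and let $u=\sum_{n\in\Gamma_j}b_n\zeta_n$ with $|b_n|\le1$. Then $|u(x_j)|\le CM_l^{1/3}$ and
\[
|u-u(x_j)\one_{I_j}|\le CM_l^{1/3}p_j\quad\text{on }U_0 .
\]
\end{Lm}
\begin{proof}
By \eqref{CS}, $\sum_{\Gamma_j}r_n\le CsM_l^{1/2}$. With \eqref{ann} this bounds $u(x)$ and settles the cases $|z-x|\le s/8$ and $|z-x|\ge4s$. For the other $z$ it suffices to show that $\sum_{\Gamma_j}r_n/d_n(z)\le CM_l^{1/3}$.

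The terms with $d_n(z)\ge s/4$ contribute at most $CM_l^{1/2}$. If there are other terms, then $s/2\le|z-x|\le3s$. In that case $\rho_l(z)\ge s/4$, since otherwise $\bar B(x,4s)$ would contain two disjoint disks of mass at least $M_l$, contrary to $4s<T_x$. So Lemma \ref{key} bounds the other terms.
\end{proof}

For $j$ of level $l$ put $L=L_l:=M_l^{-1/18}$ and $A_j=\{s/L\le|z-x|\le Ls\}$. Call $j$ {\em thick} if $\gamma(A_j\setminus V)>s/L$, and {\em thin} otherwise.

For thick $j$ take $g$ holomorphic off $A_j\setminus V$ with $|g|\le1$, $g(\infty)=0$ and $g'(\infty)>s/L$. The function $e_j=1-(z-x)g/g'(\infty)\in H^\infty(V)$ equals $1$ at $x$ and $0$ at $\infty$, and it is bounded by $2L^2$. By the Schwarz lemma,
\begin{equation}\label{thick}
|e_j-\one_{I_j}|\le CL^3p_j=CM_l^{-1/6}p_j .
\end{equation}
For thin $j$, \eqref{tolsa}, \eqref{CS} and \eqref{five} give
\begin{equation}\label{thin}
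\gamma(A_j\setminus U)\le C(s/L+LsM_l^{1/2})\le Cs/L .
\end{equation}

\subsect{The Height Function} Fix a small $\delta>0$, to be specified in Section 5. Constants $C$ do not depend on $\delta$ unless we say so. For a level $i$ let $J$ be the set of thin rings of level $>i$ with nonempty groups. For $j\in J$ put
\[
\Phi_j:=\delta^{-1}\sum_{n\in\Gamma_j}\frac{|\zeta_n(x_j)|}{\zeta_n(x_j)}\,\zeta_n,\qquad \omega_j:=\Phi_j(x_j)>0,
\]
and let $\Phi=\sum_J\Phi_j$ and $\tau=\sum_J\omega_j\one_{I_j}$. The function $\Phi$ is holomorphic in $U$. The {\em height} $\tau:\Ch\to[0,\infty]$ is lower semicontinuous, and finite on $V$.

Using Lemma \ref{step} and \eqref{sump}, choose $i$ so large that $\sum_{l>i}M_l^{1/6}\le\delta$ and
\begin{equation}\label{height}
\omega_j\le\delta,\qquad \sum_{j\in J}|\Phi_j-\omega_j\one_{I_j}|\le\delta\quad\text{on }U_0 .
\end{equation}
The last series converges uniformly. We also require $L_i\ge L_0$, where $L_0$ is given by Proposition \ref{cut} for $m=1$ and a sufficiently large absolute $C_1$. Then choose $N\ge1$ so that $\mu_N\le\delta$ and the terms with $n>N$ of the series in Lemma \ref{key} add up to at most $\delta$.

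Put $t_j=\sum\{\omega_k:k\in J,\ I_k\supset I_j\}$. Along the chain of disks $I_j$ containing a point $z$, the intervals $(t_j-\omega_j,t_j]$ are adjacent, start at $0$ and have total length $\tau(z)$. Hence for $t>0$ the family
\[
\mathcal A_t:=\{j\in J:t_j-\omega_j<t\le t_j\}
\]
is an {\em antichain}, meaning that its disks $I_j$ are disjoint. These disks cover $\{\tau>t\}$ and $V\cap\{\tau\ge t\}$. Also $\tau\ge t_j-\omega_j$ on $I_j^*$. We adjoin a root $o$ with $I_o=I_o^*=\Ch$ and $t_o=\omega_o=0$.

If $j\in J$ and $n\in\Gamma_j$, then $t_j\le\tau\le t_j+3\delta$ on $D_n$, by \eqref{ann} and because $D_n$ misses the higher cores. So \eqref{height} and the maximum principle in the $D_n$ give
\begin{equation}\label{Phi}
\delta\,|{\rm Im}\,\Phi|\le C\ \text{ on }U,\qquad \delta\,|\Phi-t_j|\le C\ \text{ on }D_n\setminus\Delta_n\quad(j\in J,\ n\in\Gamma_j).
\end{equation}
Thus $\Theta=\exp(\pi\sqrt{-1}\,\Phi/5)$ is invertible in $H^\infty(U)$. We define the continuous map
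\[
\vartheta:=\tfrac5\pi\arg\Theta:\ X_0\to\mathbb R/10\Z .
\]

\begin{Lm}\label{local}
If $\xi\in X_0$ and $g\in H^\infty(U)$, then $|g(\xi)|$ is at most the upper limit of $|g(z)|$ as $z\to\partial V$ through points of $U_0$ at which $\tau(z)$ is within $2\delta$ of $\vartheta(\xi)$ modulo $10$.
\end{Lm}
\begin{proof}
By Lemma \ref{key}, each $\Phi_j$ has a limit at $z_0=Z(\xi)$ along $U_0$. The series $\sum{\rm Im}\,\Phi_j$ converges uniformly on $U_0$, so $|\Theta|$ has such a limit too. By Lemma \ref{cluster} for $\Theta^{\pm1}$, the limit is $|\Theta(\xi)|$.

Let $u=(1+\Theta/\Theta(\xi))/2$ and $S=\{z\in U_0:|\Theta(z)/\Theta(\xi)-1|<\delta/2\}$. The points of $S$ satisfy the condition on $\tau$. The upper limit of $|u|$ at $z_0$ is at most $1$ along $S$ and less than $1$ along $U_0\setminus S$, while $u(\xi)=1$. Apply Lemma \ref{cluster} to $gu^k$ and let $k\to\infty$.
\end{proof}

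\begin{Lm}\label{approx}
Let $j\in J\cup\{o\}$ and $\lambda-3\le t_j\le\lambda+1$, and let $E(j,\lambda)$ be the compact set $I_j^*\cap\{\tau\le\lambda+3\}$. For every $f\in H^\infty(U)$ there is $h\in H^\infty(V_N)$ with $\|h\|\le C\|f\|$ and $|f-h|\le C\delta\|f\|$ on $U_0\cap E(j,\lambda)$.
\end{Lm}
\begin{proof}
Let $\|f\|=1$ and $g=f\exp(-\delta^2(\Phi-\lambda)^2)$. By \eqref{Phi}, $\|g\|\le C$. For rings $k$ of level $>i$ put $c_k=\sum_{n\in\Gamma_k,\,n>N}a_n(g)\zeta_n(x_k)$, and let
\[
h_0=g-\sum_{n>N}g_n+\sum_{k\text{ thick, of level}>i}c_ke_k .
\]
By \eqref{pp}, Lemma \ref{step}, \eqref{sump} and \eqref{thick}, the series converge locally uniformly, and $h_0$ is holomorphic in $V_N$. By the same estimates and the choice of $i$ and $N$,
\[
g=h_0+\sum_{k\in J}c_k\one_{I_k}+O(\delta)\quad\text{on }U_0 .
\]
For $k\in J$, \eqref{Phi} gives $|c_k|\le C\delta\omega_ke^{-\delta|t_k-\lambda|}$. So the sum of $|c_k|$ along any chain is at most $C\int\delta e^{-\delta|t-\lambda|}dt\le C$. Hence $|h_0|\le C$ on $U_0$, and then on $V_N$ by the maximum principle, applied to $h_0-g$ in the disks $D_n$ with $n\le N$.

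Put $h=h_0+\sum\{c_k:k\in J,\ I_k\supsetneq I_j\}$. At a point of $U_0\cap E(j,\lambda)$ we have $|\tau-\lambda|\le4$, so $g=f+O(\delta^2)$. The point lies in all $I_k\supsetneq I_j$, and the other disks containing it have $\sum\omega_k\le7$. The estimate follows.
\end{proof}

Given $\lambda_0\in\mathbb R$, we define the {\em pieces} to be the sets
\[
P(j,\lambda):=\{z\in U_0\cap I_j:|\tau(z)-\lambda|\le1\},\qquad \lambda\in\lambda_0+10\Z,\quad\lambda\ge-1,
\]
where $j\in\mathcal A_{\lambda-2}$ if $\lambda>2$, and $j=o$ otherwise. They partition the set of points of $U_0$ where $\tau$ is within $1$ of $\lambda_0+10\Z$. Distinct pieces have distinct $j$.

\begin{Lm}\label{interp}
Let $(g_P)$ be a bounded family in $H^\infty(U)$ indexed by the pieces, and let $\theta>0$. There is $g\in H^\infty(U)$ with $|g-g_P|\le\theta$ on $P$ for every $P$.
\end{Lm}
\begin{proof}
Let $\psi(t)=\min(1,\max(0,2-|t|))$. For $P=P(j,\lambda)$ put
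\[
u_P=\psi(-\lambda)+\sum_{k\in J,\ I_k\subset I_j}\frac{\psi(t_k-\lambda)-\psi(t_k-\omega_k-\lambda)}{\omega_k}\,\Phi_k .
\]
The coefficients have modulus at most $1$, and each $\Phi_k$ has a nonzero coefficient for at most one piece. By telescoping and \eqref{height},
\[
\sum_P|u_P-\one_{I_j}\psi(\tau-\lambda)|\le\delta\quad\text{on }U_0 .
\]
So on $P$ we have $|u_P-1|+\sum_{P'\ne P}|u_{P'}|\le\delta\le\frac14$. The maximum principle, applied to the regular parts in $D_n$ of finite sums of the $u_P$ with unimodular coefficients, shows that $\sum|u_P|$ is bounded on $U$.

By Runge's theorem, for any $\theta'>0$ there is a polynomial $Q$ with $|Q(w)|\le\theta'|w|$ for $|w|\le\frac14$ and $|Q(w)-1|\le\theta'$ for $|w-1|\le\frac14$. Take $g=\sum Q(u_P)g_P$ with $\theta'$ small.
\end{proof}

\begin{Lm}\label{cuts}
Let $W=U$ or $W=V_N$, and let $F\in H^\infty(W)^m$. There are domains $\Omega_j$ and points $z_j\in U_0\cap\partial\Omega_j$, $j\in J$, with the following properties.
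\begin{itemize}
\item[(a)] $I_j\subset\Omega_j\subset I_j^*$, and $\tau=t_j-\omega_j$ on $\partial\Omega_j$. Of any two intersecting domains, one contains the closure of the other, and the level of the smaller is at least that of the larger.
\item[(b)] For every $\theta>0$ there are $G_j\in H^\infty(W)^m$, a compact set $K\subset V$ and a number $C'$ such that, for every $l$ and every antichain $\mathcal A$ with all levels $\ge l$,
\[
\sum_{j\in\mathcal A}|G_j-\one_{\Omega_j}(F-F(z_j))^3|\le\begin{cases}C'l^{-2}&\text{on }W,\\ \theta\, l^{-2}&\text{on }W\setminus K.\end{cases}
\]
\end{itemize}
\end{Lm}
\begin{proof}
We may assume $\|F\|\le1$. Work in the coordinate $(z-x_j)/s_j$. Let $O$ be the union of the open doubles of the cores of higher level that meet $I_j^*$. By \eqref{cores} and \eqref{thin}, Proposition \ref{cut} applies to $F$ for all but finitely many $j$. For the remaining $j$ apply it to the scalar function $0$. This gives $\Omega_j$. The connected set $U_0$ meets $I_j$ and contains $\infty$, so it contains a point $z_j\in\partial\Omega_j$. Part (a) holds because $\partial\Omega_j$ lies in $\{3s_j<|z-x_j|<4s_j\}$ and misses the higher cores.

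For levels above a large $l_0$ let $G_j$ be given by the proposition. By \eqref{sump}, these terms contribute at most $C_m\sum_{k\ge\max(l,l_0)}L_k^{-1/12}$. This is at most $\theta l^{-2}/2$ for all $l$ if $l_0$ is large.

Finitely many $j$ remain. Choose a domain $V'\Subset V$ containing $\alpha_1$ and all their boundaries $\partial\Omega_j$, and let $K=\overline{V'}$. By Runge's theorem, $\one_{\Omega_j}$ is a uniform limit on $\Ch\setminus V'$ of polynomials in $\zeta_1$. Let $G_j$ be a close enough approximant multiplied by $(F-F(z_j))^3$.
\end{proof}

\sect{Proofs of Theorem \ref{main} and Corollary \ref{cor}}

\subsect{Good Sets} Assume that $\M(V)$ has one of the properties (C), (D), (B). By Lemmas \ref{finite} and \ref{disks} we must prove it for $X_0$. In each case we fix $f\in H^\infty(U)^m$ and define when a continuous map $u:\Sigma\to\Co^m$ of a compact space is {\em good}.
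\begin{itemize}
\item[(C)] Here $|f|\ge1$ on $U$. The map $u$ is good if it omits $0$.
\item[(D)] Here we also fix a compact set $K_0\subset\Co^m$ and a continuous $\phi:K_0\to\mathbb S^d$. The map $u$ is good if $\phi\circ u$ extends from $u^{-1}(K_0)$ to a map $\Sigma\to\mathbb S^d$.
\item[(B)] Here $f$ is an idempotent matrix of rank $r$. On the set $\mathcal O$ of matrices $x$ with operator norm $\|x^2-x\|<\frac14$, consider the Riesz projection for the half-plane ${\rm Re}\,w>\frac12$. Let $\mathcal E$ be its range on the components of $\mathcal O$ where the rank is $r$, and the trivial rank $r$ bundle on the others. The map $u$ is good if $u(\Sigma)\subset\mathcal O$ and $u^*\mathcal E$ is trivial.
\end{itemize}
A closed set $Y\subset\M(U)$ is good if $f|_Y$ is. It suffices to prove that $X_0$ is good for every choice of the data. In case (C) this follows from the definition of the Gelfand topology, and in case (B) from (4). In case (D) use (2) and Borsuk's homotopy extension theorem: by the Stone--Weierstrass theorem, a map of a closed set $K\subset X_0$ into $\mathbb S^d$ is homotopic to some $\phi\circ f$ with $K_0=f(K)$.

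Goodness is preserved by composition on the right and by finite disjoint unions. If a map is good on a closed subset, then it is good on a closed neighbourhood of that subset.

We carry out the construction of Section 4.2 with $\delta$ small in terms of the fixed data. The following observation will be used twice.

\begin{Lm}\label{sep}
Let $G^\nu,\Pi^\nu$ be at most $n_0$ pairs of continuous vector functions on a compact space, and let $\eta>0$. Suppose that
\begin{equation}\label{rel}
|G^\nu|\,|G^\nu-\Pi^\nu|\le C\eta^2,\qquad |G^\nu|\,|G^{\nu'}|\le(\eta/2n_0)^2\quad(\nu\ne\nu').
\end{equation}
Put $\sigma=\max_\nu|G^\nu|$. Then $\sum_\nu|G^\nu|\le\sigma+\eta$. On each component of $\{\sigma=\eta\}$, some fixed $\Pi^\nu$ satisfies $|\Pi^\nu|\le(C+1)\eta$.
\end{Lm}
\begin{proof}
At each point at most one $|G^\nu|$ exceeds $\eta/2n_0$. This gives the first claim, and shows that on $\{\sigma=\eta\}$ the index attaining the maximum is locally constant. Apply the first inequality in \eqref{rel} to that index.
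\end{proof}

\subsect{Comparison with $\M(V)$} Fix $\lambda_0$ and the corresponding pieces. For a sequence $S=(S_k)$ of subsets of $U_0$ put
\[
\|g\|_S=\limsup_{k\to\infty}\,\sup_{S_k}|g|,\qquad Y_S=\{\xi\in\M(U):|g(\xi)|\le\|g\|_S\text{ for all }g\in H^\infty(U)\}.
\]

\begin{Prop}\label{subseq}
Let $(S_k)$ be a sequence of distinct pieces, or let $S_k=\{z\in P:{\rm dist}(z,\partial V)<1/k\}$ for one piece $P$. Then $Y_S$ is good for some subsequence $S$.
\end{Prop}
\begin{proof}
Here constants may depend on $f$. The $S_k$ tend to $\partial V$. By Runge's theorem, polynomials in $\zeta_1$ can be close to $1$ at any given point of $V\setminus\{\alpha_1\}$ and close to $0$ near $\partial V$. Hence $Y_S\subset X$. Let $R:X\to X_V\subset\M(V_N)$ be the natural map.

{\em Step 1: approximation.} After passing to a subsequence, we find $h\in H^\infty(V_N)^m$ and pairs $(j_k,\lambda_k)$ as in Lemma \ref{approx} such that, with $E_k=E(j_k,\lambda_k)$,
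\begin{equation}\label{h}
S_k\subset I_{j_k}\cap\{\tau\le\lambda_k+1\},\qquad \|h\|\le C,\qquad |f-h|\le C\delta\ \text{ on }U_0\cap E_k,
\end{equation}
and such that one of the following holds:
\begin{itemize}
\item[(I)] all the pairs are equal;
\item[(II)] the levels of the $j_k$ strictly increase, and the $I^*_{j_k}$ shrink to a point $z_0\in\partial V$ lying in no $E_k$.
\end{itemize}
For one piece, Lemma \ref{approx} gives (I). For distinct pieces $P(j_k,\lambda_k)$ we may assume that the levels increase and that the disks shrink to some $z_0\in\partial V$. If $z_0\notin E_k$ for infinitely many $k$, then Lemmas \ref{approx} and \ref{glue} give (II). Otherwise we may assume that $z_0\in E_k$ for all $k$. Then $|\tau(z_0)-\lambda_k|\le3$, so all $\lambda_k$ equal one number $\lambda$. Let $I_j$, $j\in J\cup\{o\}$, be the smallest of our sets strictly containing $I_{j_1}$. It contains $z_0$, and hence $S_k$ for large $k$. The pair $(j,\lambda)$ gives (I).

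By \eqref{h}, $|f-h\circ R|\le C\delta$ on $Y_S$. In case (D) extend $\phi$ to a neighbourhood of $K_0$. For small $\delta$, the map $\phi\circ h$ is defined on $R(Y_S\cap f^{-1}(K_0))$, and its pullback is homotopic to $\phi\circ f$. It extends to $X_V$ because $\dim X_V\le d$. So $Y_S$ is good in case (D).

{\em Step 2: cuts.} In case (C) put $F=h$. In case (B) let $F$ list the entries of the matrices $h$ and $h\cdot h-h$. Apply Lemma \ref{cuts} with $W=V_N$, and put $\Omega_o=\Ch$. In case (I) only one value of $k$ is used in what follows.

The {\em holes} of $\Omega_{j_k}$ are the maximal sets among those $\Omega_j$, $j\in\mathcal A_{\lambda_k+2}$, that meet it. We have $\tau\ge\lambda_k+2-\delta$ on a hole and $\tau\le\lambda_k+1$ on $\partial\Omega_{j_k}$. So the holes lie in $\Omega_{j_k}$ and miss $S_k$. Let $W_k$ be $\Omega_{j_k}$ with its holes removed. The set $E_k$ contains $W_k\cap V$, $\partial\Omega_{j_k}$ and the boundaries of the holes.

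In case (II) let $\Omega_k'=\Omega_{j_k'}$ be the hole containing $z_0$, if there is one. In all other situations put $\Omega_k'=\emptyset$. Let $N_k=\Omega_{j_k}\setminus\Omega'_k$. In case (II), either $z_0\notin I_{j_k}^*$ or $\tau(z_0)>\lambda_k+3$, and in both cases $z_0\notin\overline N_k$. So we may assume that the $N_k$ are disjoint.

Fix a small $\eta>0$. Divide the holes other than the $\Omega_k'$, for all $k$ together, into classes $\nu=1,\dots,n_0-1$ on which $F(z_j)$ varies by at most $\eta^2$. The number $n_0$ depends only on $\eta$ and $f$. Take the $G_j$ of Lemma \ref{cuts}(b) with $\theta$ much smaller than $(\eta/n_0)^2$. For each class let $\Omega^\nu$ be the union of its holes, $G^\nu$ the sum of its $G_j$, and $\Pi^\nu=(F-c^\nu)^3$, where $c^\nu$ is one of its values $F(z_j)$.

Let $\Omega^0=\Ch\setminus\bigcup N_k$. If $j_k=o$, this set is empty; we then put $G^0=0$ and disregard $\nu=0$. Otherwise put $c_k=F(z_{j_k})$ and $c_k'=F(z_{j_k'})$, with $c_k'=c_k$ and $G_{j'_k}=0$ when $\Omega_k'=\emptyset$. Passing to a further subsequence, and dropping the discarded holes from their classes, we may assume that $|c_k-c_1|,|c_k'-c_1'|\le\theta$. Write $v\otimes v'$ for the vector of all products of a coordinate of $v$ and a coordinate of $v'$. Put
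\[
\Pi^0=(F-c_1)^3\otimes(F-c_1')^3,\qquad
G^0=\Pi^0-\sum_k\big[G_{j_k}\otimes(F-c_k')^3-(F-c_k)^3\otimes G_{j_k'}\big].
\]
The $k$-th bracket approximates $\one_{N_k}(F-c_k)^3\otimes(F-c_k')^3$. As the levels of the $j_k$ increase, the errors in Lemma \ref{cuts}(b) are summable over $k$. Hence all $G^\nu$ are bounded and holomorphic in $V_N$, and near $\partial V$
\begin{equation}\label{G}
|G^\nu|\le C\theta\ \text{ off }\Omega^\nu,\qquad |G^\nu-\Pi^\nu|\le C\eta^2\ \text{ on }\Omega^\nu .
\end{equation}
The $\Omega^\nu$ and the $W_k$ partition $\Ch$. In particular, $|G^\nu|\le C\theta$ on $R(Y_S)$. All the points $z_j$ used above lie in $\bigcup_k(U_0\cap E_k)$.

{\em Step 3: case {\rm (C)}.} Suppose that $f(\xi)=0$ for some $\xi\in Y_S$. By Lemma \ref{finite}, $R(\xi)$ is a limit of points of $V_N$ tending to $\partial V$. These may be taken in $U_0$, because by \eqref{norm} the oscillation on $D_n$ of a function in $H^\infty(V_N)$ tends to zero. So there are $z\in U_0$, arbitrarily close to $\partial V$, with $|h(z)|\le C\delta$ and all $|G^\nu(z)|\le C\theta$.

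Since $|h|\ge1-C\delta$ on $U_0\cap E_k$, such a $z$ is in no $W_k$. So it lies in some $\Omega^\nu$, and $|\Pi^\nu(z)|\le C\eta^2$ by \eqref{G}. Then $h(z)$ is within $C\eta^{1/3}$ of some $h(z_j)$, while $|h(z_j)|\ge1-C\delta$. This is impossible for small $\delta$ and $\eta$.

{\em Step 4: case {\rm (B)}.} By \eqref{G} and (1), the relations \eqref{rel} hold on $X_V$. Let $\sigma=\max|G^\nu|$ and $Y_1=\{\sigma\le\eta\}\subset X_V$. Then $R(Y_S)\subset Y_1$.

Let $F_a$ be an entry of $h\cdot h-h$. It is $O(\delta)$ on each $U_0\cap E_k$, and so at the points $z_j$. Checking separately on the $W_k$ and the $\Omega^\nu$, we find
\[
F_a^6=G^0_{aa}+F_a^3\sum_{\nu\ge1}G_a^\nu+O(\delta+\eta)
\]
on $U_0$ near $\partial V$. By the maximum principle and (1), this also holds on $X_V$. By Lemma \ref{sep}, for small $\delta$ and $\eta$ the map $h$ therefore sends $Y_1$ into the compact set $\{\|x\|\le C,\ \|x^2-x\|\le\frac18\}\subset\mathcal O$.

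By the same lemma, $h$ has oscillation at most $C\eta^{1/6}$ on each component of $\{\sigma=\eta\}$. For small $\eta$ the bundle $h^*\mathcal E$ is thus trivial on each component. It is then trivial on a relatively clopen neighbourhood of each component, and so on all of $\{\sigma=\eta\}$. Hence $h^*\mathcal E$ extends from $Y_1$ to $X_V$, and it is trivial by Lemma \ref{finite} and the hypothesis. On $Y_S$ the segment from $f$ to $h\circ R$ stays in $\mathcal O$. So $f^*\mathcal E$ is trivial on $Y_S$.
\end{proof}

Next we pass from subsequences to all pieces at once. The finite-dimensional approximation used here goes back to Arens and Calder\'on \cite{AC}.

\begin{Prop}\label{slab}
For every $\lambda_0$, the set $X(\lambda_0):=\vartheta^{-1}([\lambda_0-\frac12,\lambda_0+\frac12])\subset X_0$ is good.
\end{Prop}
\begin{proof}
Call a finite list of polynomials $Q_a(x,y)$, $x\in\Co^m$, $y\in\Co^{m'}$, with Gaussian rational coefficients a {\em certificate} if the projection $(x,y)\mapsto x$ is good on
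\[
\Sigma=\{|x|\le\|f\|,\ |y|\le2,\ |Q_a(x,y)|\le2\text{ for all }a\}.
\]
There are countably many certificates. A subset of $U_0$ {\em admits} the certificate if there is $g\in H^\infty(U)^{m'}$, $\|g\|\le1$, such that all $|Q_a(f,g)|\le1$ on the subset.

We claim that if $Y_S$ is good, then all $S_k$ with $k$ large admit a common certificate. Embed $\M(U)$ in the product of $\{|x|\le\|f\|\}$ and copies of $\bar B(0,2)$, using $f$ and all functions in the unit ball of $H^\infty(U)$. A polynomial $Q$ in finitely many coordinates determines an element of $H^\infty(U)$, so $\|Q\|_S$ is defined. The set $Y_S$ is the intersection of the sets $\{|Q|\le2\}$ over the rational $Q$ with $\|Q\|_S<1$. Indeed, taking powers and rational approximations, we see that a point $w$ of the intersection satisfies $|Q(w)|\le\|Q\|_S$ for all polynomials. So $w$ is a character and belongs to $Y_S$. By compactness the projection is good on a finite subintersection. Setting the unused coordinates equal to zero gives the certificate.

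Enumerate the certificates. For some $k$, all but finitely many pieces admit one of the first $k$. Otherwise there would be distinct pieces $P_k$ admitting none of the first $k$, contrary to the claim and Proposition \ref{subseq}. By the same two facts, each remaining piece admits a certificate near $\partial V$. So the pieces fall into finitely many classes, and near $\partial V$ all pieces of class $\nu$ admit one certificate $(Q^\nu_a)$. Let $\Sigma^\nu$ be its set.

Lemma \ref{interp} gives $g^\nu$ such that $|g^\nu|\le\frac32$ and $|Q_a^\nu(f,g^\nu)|\le\frac32$ on the union of these pieces near $\partial V$. Having fixed the $g^\nu$, use the lemma again to find $e^\nu$ within $\theta$ of $1$ on the pieces of class $\nu$ and within $\theta$ of $0$ on the others. If $\theta$ is small, Lemma \ref{local} gives on $X(\lambda_0)$
\[
|e^\nu(1-e^\nu)|\le2\theta,\qquad \sum_\nu e^\nu=1+O(\theta),\qquad |e^\nu g^\nu|\le\tfrac74,\qquad |e^\nu Q_a^\nu(f,g^\nu)|\le\tfrac74 .
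\]
So the sets $\{|e^\nu-1|<\frac18\}$ form a finite clopen cover of $X(\lambda_0)$, and $(f,g^\nu)$ maps the $\nu$-th set into $\Sigma^\nu$. Each of them is good, and hence so is $X(\lambda_0)$.
\end{proof}

The sets $X(\lambda_0)$ cover $X_0$. This completes case (C).

\subsect{Proof of Theorem \ref{main}} It remains to join the sets $X(\lambda_0)$ in cases (D) and (B).

\begin{Lm}\label{wall}
Let $\lambda_0\notin[-\frac14,0]+10\Z$, let $F$ be a finite tuple in $H^\infty(U)$, and let $\eta'>0$. There are $\eta>0$ and a continuous function $\sigma$ on $\vartheta^{-1}([\lambda_0-\frac18,\lambda_0+\frac18])$ such that $\sigma<\eta$ where $\vartheta=\lambda_0-\frac18$, $\sigma>\eta$ where $\vartheta=\lambda_0+\frac18$, and $F$ has oscillation less than $\eta'$ on each component of $\{\sigma=\eta\}$.
\end{Lm}
\begin{proof}
We may assume that the first coordinate of $F$ is $\Theta$. Apply Lemma \ref{cuts} with $W=U$. Constants $C$ here may depend on $F$. For each positive $\lambda\in\lambda_0+10\Z$ take the maximal sets among the $\Omega_j$, $j\in\mathcal A_\lambda$. They are disjoint, cover $V\cap\{\tau\ge\lambda\}$ and lie in $\{\tau\ge\lambda-\delta\}$.

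Divide these sets, for all $\lambda$ together, into $n_0$ classes on which $F(z_j)$ is within $\eta^2$ of a constant $c^\nu$. Put $\Pi^\nu=(F-c^\nu)^3$ and take $\theta$ much smaller than $(\eta/n_0)^2$. Let $\Omega_\lambda^\nu$ be the union of the sets of class $\nu$ belonging to $\lambda$, and $G_\lambda^\nu$ the sum of their $G_j$. These sums are bounded uniformly in $\lambda$. Lemma \ref{interp} gives $G^\nu$ within $\theta$ of $G_\lambda^\nu$ on all pieces $P(j,\lambda)$ with $\lambda>0$. On these pieces \eqref{G} holds near $\partial V$, with $\Omega^\nu_\lambda$ in place of $\Omega^\nu$.

By the condition on $\lambda_0$, these pieces contain all points of $U_0$ where $\tau$ is within $\frac14$ of $\lambda_0+10\Z$. So Lemma \ref{local} gives \eqref{rel} on $\vartheta^{-1}([\lambda_0-\frac18,\lambda_0+\frac18])$. Put $\sigma=\max|G^\nu|$. By Lemma \ref{sep}, the oscillation of $F$ on components of $\{\sigma=\eta\}$ is at most $C\eta^{1/3}$. Where $\vartheta=\lambda_0-\frac18$, Lemma \ref{local} gives $\sigma\le C\theta<\eta$.

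Let $c=\exp(\pi\sqrt{-1}\,\lambda_0/5)$. By \eqref{height}, $|\Theta|\le2$ on $U_0$, and $|\Theta(z_j)-c|\le4\delta$ for the $j$ under consideration. So at points of our pieces near $\partial V$ with $\tau\ge\lambda$, the first coordinates satisfy
\[
\Big|\sum_\nu G_1^\nu-(\Theta-c)^3\Big|\le C_0\delta+2n_0\theta,
\]
with $C_0$ absolute. By Lemma \ref{local} this also holds where $\vartheta=\lambda_0+\frac18$. There $|\Theta-c|\ge\sin(\pi/40)$, and so $\sigma+\eta\ge\sin^3(\pi/40)-C_0\delta-2n_0\theta$. Thus $\sigma>\eta$ there, if $\delta$ is less than an absolute constant and $\eta$ is small.
\end{proof}

We conclude as in the classical proof that a compact space contains a Cantor manifold, cf. \cite[Ch.\,VI]{HW}. Suppose that $X_0$ is not good. Goodness passes to neighbourhoods, so by Zorn's lemma there is a minimal closed set $Y\subset X_0$ that is not good. It is connected. By Proposition \ref{slab}, $\vartheta(Y)$ lies in no arc of length $1$, and so it contains an arc $[a,a+1]$. Choose $\lambda_1\in(a+\frac14,a+\frac34)$ and $\lambda_2\in(a+4,a+6)$ outside $[-\frac14,0]+10\Z$. The sets
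\[
Y_1=Y\cap\vartheta^{-1}([\lambda_1-\tfrac18,\lambda_2+\tfrac18]),\qquad Y_2=Y\cap\vartheta^{-1}([\lambda_2-\tfrac18,\lambda_1+10+\tfrac18])
\]
are proper closed subsets of $Y$, and hence are good. In case (D) let $u_1,u_2$ be the extensions they carry, and put $u=(u_1,u_2)$ on $Y_1\cap Y_2$. In case (B) let $u:Y_1\cap Y_2\to GL_r(\Co)$ be the transition function of their trivializations.

Given $\eta''>0$, compactness provides a tuple $F$ and $\eta'>0$ such that $|F(\xi)-F(\xi')|<\eta'$ implies $|u(\xi)-u(\xi')|<\eta''$. Apply Lemma \ref{wall} at $\lambda_1$ and $\lambda_2$, and split each of the two overlaps into the parts $\{\sigma\le\eta\}$ and $\{\sigma\ge\eta\}$. We obtain closed sets $Y_k'\subset Y_k$ covering $Y$ such that $u$ has oscillation less than $\eta''$ on each component of $S=Y_1'\cap Y_2'$. By compactness, $S$ is a finite disjoint union of relatively clopen sets on which the oscillation is less than $\eta''$. Take $\eta''$ small.

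In case (B), $u|_S$ is then null-homotopic in the connected group $GL_r(\Co)$. It extends to $Y_2'$, and the trivializations can be glued.

In case (D), on a clopen part that meets $f^{-1}(K_0)$ the maps $u_1,u_2$ are close, and so they are homotopic relative to $f^{-1}(K_0)$. On any other part both are null-homotopic. By Borsuk's theorem, the map equal to $u_1$ on $S$ and to $\phi\circ f$ on $Y_2'\cap f^{-1}(K_0)$ extends to $Y_2'$.

In both cases $Y$ is good, a contradiction. Theorem \ref{main} is proved.\qed

\subsect{Proof of Corollary \ref{cor}} Since $\M(U)$ contains a disk, Theorem \ref{main} gives \eqref{three} for $U$. Projective freeness follows from (3) and (4). By the corona theorem the minors of the given matrix generate $H^\infty(U)$, so the matrix is right invertible. Its kernel is projective, hence free, and this gives an invertible completion. Divide the last row by the determinant.\qed

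\sect{Proof of Theorem \ref{sharp}}

Fix a smooth map $P$ from $\Ch$ to the rank one orthogonal projections of $\Co^2$ that has degree one and equals a constant $P_0$ off a compact subset of $(0,1)^2$. Its range is a nontrivial line bundle on $\Ch$, and
\begin{equation}\label{P}
P(z)=P_0+\frac1\pi\int\frac{\bar\partial P(w)}{z-w}\,dA(w).
\end{equation}
Fix a small absolute constant $\eta>0$ and $K\ge\eta^{-1}\sup\|\bar\partial P\|$. As $\sum\min(\varepsilon_n,c)^2=\infty$ for every $c>0$, there are $\ell_n\in2^{-\N}$ with
\[
\ell_n\le\varepsilon_n/4K,\qquad \ell_n\to0,\qquad \sum\ell_n^2=\infty,
\]
and with $\ell:=\max\ell_n$ as small as we wish. Finitely many dyadic squares of total area at least $1$ have a subfamily that tiles $[0,1]^2$: place them in order of decreasing size. So there are disjoint finite sets $\Gamma_k\subset\N$, $k\in\N$, such that squares $S_n$ of sides $\ell_n$, $n\in\Gamma_k$, tile $[0,1]^2$.

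For $n\in\Gamma_k$ let $\alpha_n$ be the center of $S_n$, and put $r_n=K\ell_n^2$ and $R_n=r_n/\varepsilon_n\le\ell_n/4$. Define
\[
Q_k(z)=P_0+\frac1\pi\sum_{n\in\Gamma_k}\frac1{z-\alpha_n}\int_{S_n}\bar\partial P\,dA .
\]
Compare this with \eqref{P} at a point $z$ outside the $\Delta_n$. A square with $|z-\alpha_n|\ge\ell_n/4$ contributes an error of at most $C\int_{S_n}\min(|z-w|^{-1},\ell|z-w|^{-2})\,dA(w)$. There is at most one other square, and it contributes at most $\eta+C\ell$. So for small $\ell$
\[
\|Q_k(z)-P(z)\|\le\eta+C\ell\log(1/\ell)\le2\eta .
\]
Also $\|Q_k(z)-P_0\|\le C/|z|$ for $|z|\ge2$.

Take disjoint disks $B(b_k,\rho_k)$ in the right half of $\Di$ tending to $1$. Transport the $k$-th configuration, with $Q_k$ and $P$, by the map $z\mapsto b_k+c4^{-k}\rho_kz$, where $c>0$ is small. Keep the notation for the disks and for $Q_k$, and call the transported projection $P_k$. For indices outside $\bigcup\Gamma_k$, place disjoint disks with the prescribed ratios in the left half of $\Di$, accumulating at most at $-1$. This defines $U$.

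Let $\widetilde P$ equal $P_k$ on $B(b_k,\rho_k)$ and $P_0$ elsewhere. For small $c$, the matrix $Q=P_0+\sum_k(Q_k-P_0)$ is holomorphic in $U$ and within $3\eta$ of $\widetilde P$. Its Riesz projection $\widetilde Q$ for the eigenvalue near $1$ is a rank one idempotent over $H^\infty(U)$, and $\|\widetilde Q-\widetilde P\|\le C\eta\le\frac12$ on $U$.

Suppose that the range of $\widetilde Q$ on $\M(U)$ has a continuous section $s$ of Euclidean length $1$. Then $\widetilde Ps$ has length at least $\frac12$ on $U$. Consider the circle $|z-b_k|=2^{-k}\rho_k$, and the transported circles $|z-\alpha_n|=\ell_n^{3/2}$, $n\in\Gamma_k$. On both sides of each of them $U$ contains annuli whose moduli tend to infinity uniformly as $k\to\infty$. So the oscillation of any function in $H^\infty(U)$ on these circles tends to zero uniformly. By the Stone--Weierstrass theorem the same is true of $s$.

For large $k$, restrict $s$ to the region between the large circle and the small ones. Extend it continuously, with small oscillation, to the interior of each small circle and to the exterior of the large one. On each of these disks $P_k$ also has small oscillation. So $P_ks$ is a nowhere vanishing section of the range of $P_k$ on $\Ch$, a contradiction.

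Thus $\M(U)$ carries a nontrivial line bundle. By (3) and (4), $H^2(\M(U),\Z)\ne0$ and $H^\infty(U)$ is not projective free.\qed

\begin{thebibliography}{BS2}

\bibitem[AC]{AC} R. Arens and A. P. Calder\'on, Analytic functions of several Banach algebra elements, Ann. of Math. {\bf 62} (1955), 204--216.

\bibitem[Be]{Be} M. Behrens, The maximal ideal space of algebras of bounded analytic functions on infinitely connected domains, Trans. Amer. Math. Soc. {\bf 161} (1971), 359--379.

\bibitem[Br]{Br} A. Brudnyi, Projective freeness of algebras of bounded holomorphic functions on infinitely connected domains, arXiv:1905.01532.

\bibitem[BS1]{BS1} A. Brudnyi and A. Sasane, Sufficient conditions for the projective freeness of Banach algebras, J. Funct. Anal. {\bf 257} (2009), 4003--4014.

\bibitem[BS2]{BS2} A. Brudnyi and A. Sasane, Projective freeness and Hermiteness of complex function algebras, arXiv:2208.04901.

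\bibitem[C]{C} L. Carleson, Interpolations by bounded analytic functions and the corona problem, Ann. of Math. {\bf 76} (1962), 547--559.

\bibitem[G]{G} T. W. Gamelin, Localization of the corona problem, Pacific J. Math. {\bf 34} (1970), 73--81.

\bibitem[Ga]{Ga} J. Garnett, Analytic Capacity and Measure, Lecture Notes in Math. {\bf 297}, Springer, 1972.

\bibitem[HW]{HW} W. Hurewicz and H. Wallman, Dimension Theory, Princeton Univ. Press, 1941.

\bibitem[N]{N} K. Nagami, Dimension Theory, Academic Press, 1970.

\bibitem[S]{S} D. Su\'arez, \v{C}ech cohomology and covering dimension for the $H^\infty$ maximal ideal space, J. Funct. Anal. {\bf 123} (1994), 233--263.

\bibitem[Ta]{Ta} J. L. Taylor, Topological invariants of the maximal ideal space of a Banach algebra, Adv. Math. {\bf 19} (1976), 149--206.

\bibitem[T1]{T1} X. Tolsa, Painlev\'e's problem and the semiadditivity of analytic capacity, Acta Math. {\bf 190} (2003), 105--149.

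\bibitem[T2]{T2} X. Tolsa, Analytic Capacity, the Cauchy Transform, and Non-homogeneous Calder\'on--Zygmund Theory, Progress in Math. {\bf 307}, Birkh\"auser, 2014.

\bibitem[V]{V} A. G. Vitushkin, The analytic capacity of sets in problems of approximation theory, Russian Math. Surveys {\bf 22} (1967), 139--200.

\end{thebibliography}

\end{document}
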